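\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}

\title{A short proof of a maximal Bernstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kevei and Mason proved that a Bernstein-type bound for the block sums of an
arbitrary random sequence passes to the maximum of its partial sums, with an
arbitrarily small loss in the exponent. We obtain their theorem from a single
union bound, with an explicit constant. The same argument gives their later
generalization.
\end{abstract}

\section{Introduction and statement of main result}

For a sum of $n$ independent centered random variables under a suitable moment
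condition, Bernstein's inequality provides a tail bound of the shape
$2\exp\{-t^2/(2vn+2\kappa t)\}$. By a martingale argument, the largest partial
sum obeys the same bound. Without independence that argument is lost, although
the bound for each individual sum often survives.

Given any random variables $X_1,X_2,\dots$ and integers $1\le k\le l$, write
\[
S(k,l)=X_k+\dots+X_l,\qquad M(k,l)=\max_{k\le i\le l}|S(k,i)|.
\]
The hypothesis considered in this note is
\begin{equation}\label{hyp}
\PP\{|S(m+1,m+n)|>t\}\le A\exp\left\{-\frac{at^2}{n+bt^\gamma}\right\},
\qquad m\ge0,\ n\ge1,\ t\ge0.
\end{equation}
The following instances are discussed in \cite{KM11}.

\begin{example}
Cumulant estimates lead to \eqref{hyp} for several classes of mixing sequences
\cite{SS}, and for sequences that are weakly dependent in the sense of a
covariance condition \cite{DN}.
\end{example}

\begin{example}\label{exmix}
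For uniformly bounded, centered variables with geometrically decaying strong
mixing coefficients, an inequality of Merlev\`ede, Peligrad and Rio \cite{MPR}
gives \eqref{hyp} for each $\gamma\in(1,2)$.
\end{example}

Our purpose is to give a short proof of Theorem~1 of Kevei and Mason
\cite{KM11}.

\begin{theorem}[Kevei and Mason]\label{T}
Let $X_1,X_2,\dots$ satisfy \eqref{hyp}, where $A,a>0$, $b\ge0$ and
$0<\gamma<2$, and let $0<c<a$. There is a finite constant
$C=C(A,a,b,\gamma,c)$ for which
\begin{equation}\label{concl}
\PP\{M(m+1,m+n)>t\}\le C\exp\left\{-\frac{ct^2}{n+bt^\gamma}\right\},
\qquad m\ge0,\ n\ge1,\ t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
The case $b=0$ is due to M\'oricz \cite{M79}. For $b>0$, the proof in
\cite{KM11}, which is corrected and extended in \cite{KM13}, is an induction on
$n$ based on a splitting device of M\'oricz, Serfling and Stout \cite{MSS}. It
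needs a carefully balanced splitting point when $t^\gamma/n$ is small, a second
recursion otherwise, and subcases for each. The proof below uses no induction
and no outside result, and it treats all values of $b$, $\gamma$ and
$t^\gamma/n$ together. It rests on the observation that a large maximum forces
two events to occur at the same index: a partial sum of almost full size, and a
large dyadic increment. The first supplies the exponent, and the second makes
the union bound summable.
\end{remark}

\begin{remark}
The tools are classical. Dyadic chaining is Kolmogorov's. Letting the threshold
rise as the grid is refined is a known technique for Gaussian suprema (see
\cite[Section~4.1]{AT}), which to our knowledge goes back to Chung, Erd\H{o}s and
Sirao \cite{CES}. In that setting the probability of the two events is estimated
from their joint Gaussian law. The point here is that the trivial bound by the
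smaller of the two probabilities suffices. In related work, Liu \cite{Liu}
combines chaining with Doob's inequality to pass from marginal exponential tails
to the tail of a supremum, losing a constant factor in the exponent.
\end{remark}

\begin{remark}
The proof applies to Banach space valued variables when absolute values are read
as norms. When they are deleted, it gives the one-sided version of the theorem.
Both variants are noted in \cite{KM11}.
\end{remark}

\begin{remark}
In \cite{KM11} the constant $C$ is chosen after $c$, and its dependence on $c$
is left implicit. This dependence cannot be removed. Take $A=2$, $a=b=1$ and
$\gamma=3/2$. Given $n$ and a large $s$, let $E_1,\dots,E_n$ be disjoint events
of probability $q=\exp\{-s^2/(1+s^{3/2})\}$. Define the sequence by
$S(1,k)=s\mathbf{1}_{E_k}$ for $k\le n$ and $S(1,k)=0$ for $k>n$. Every block
sum has modulus at most $s$ and is nonzero with probability at most $2q$, so
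\eqref{hyp} holds. If one $C$ served for all $c<1$, then letting $c\uparrow1$
and $t\uparrow s$ in \eqref{concl} would give
$C\ge nq\exp\{s^2/(n+s^{3/2})\}$. The right side tends to $n$ as $s\to\infty$,
and $n$ is arbitrary.
\end{remark}

As a corollary of the proof we recover Theorem~1.2 of \cite{KM13}, which was
designed for denominators with logarithmic factors, such as the one behind
Example~\ref{exmix}. That theorem assumes \eqref{g} below with the infimum taken
over the larger sets $\{t:g_n(t)>\rho n\}$, $0<\rho<1$.

\begin{corollary}\label{Cor}
Let $g_n(t)\ge0$ be non-decreasing in both $n\ge1$ and $t>0$, and suppose that
\begin{equation}\label{g}
\lim_{n\to\infty}\inf\left\{\frac{t^2}{g_n(t)\log t}:\ t>1,\ g_n(t)>n\right\}
=\infty,
\end{equation}
where $\inf\emptyset=\infty$. Then Theorem~\ref{T} holds with $bt^\gamma$
replaced by $g_n(t)$, for $t>0$, in both \eqref{hyp} and \eqref{concl}. The
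constant $C$ now depends on $A$, $a$, $c$ and $(g_n)$.
\end{corollary}

Section~\ref{s2} contains the whole proof of Theorem~\ref{T}, and
Section~\ref{s3} the changes needed for Corollary~\ref{Cor}.

\section{Proof of theorem}\label{s2}

Fix $m$, $n$ and $t$. Put $S_0=0$, $S_k=S(m+1,m+k)$ and $x=t^2/(n+bt^\gamma)$,
and define $\theta\in(0,1)$ by $a\theta^3=c$. If $t<\sqrt n$, then $x<1$ and
\eqref{concl} holds for any $C\ge e^c$. So let $t\ge\sqrt n$. For integers
$1\le d\le k\le n$ and all $u>0$, hypothesis \eqref{hyp} gives
\begin{align}
\PP\{|S_k|>\theta t\}&\le p:=Ae^{-a\theta^2x},\label{p}\\
\PP\{|S_k-S_{k-d}|>u\sqrt d\,\}&\le
h(u):=A\exp\left\{-\frac{au^2}{1+bu^\gamma}\right\},\label{h}
\end{align}
where the second line uses $d^{\gamma/2}\le d$.

Let $L$ be the integer with $2^{L-1}\le n<2^L$, and set $d_j=2^{L-j}$. Each
$k\in\{1,\dots,n\}$ is an odd multiple of $d_j$ for exactly one
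$j\in\{1,\dots,L\}$, which we call the \emph{level} of $k$. Fewer than $2^j$ of
these indices have level $j$. Give the index $0$ level $0$. To level $j\ge0$
attach the threshold
\[
t_j=t-\frac{(1-\theta)t}{j+1},
\]
so that $\theta t=t_0<t_1<\dots<t$. Since $t^2\ge n\ge2^{j-1}d_j$, we have for
$1\le j\le L$
\[
t_j-t_{j-1}=\frac{(1-\theta)t}{j(j+1)}\ge u_j\sqrt{d_j},
\qquad\text{where } u_j:=\frac{(1-\theta)2^{(j-1)/2}}{j(j+1)}.
\]

Suppose that $M(m+1,m+n)>t$. Let $k$ be the first index at which $|S_k|$ exceeds
the threshold of its own level, and call that level $j$. Then $1\le k\le n$. The
earlier index $k-d_j$ is an even multiple of $d_j$, so its level is at most
$j-1$, and therefore $|S_{k-d_j}|\le t_{j-1}$. As $|S_k|>t_j$, it follows that
\begin{equation}\label{both}
|S_k|>\theta t\qquad\text{and}\qquad|S_k-S_{k-d_j}|>u_j\sqrt{d_j}.
\end{equation}

For each fixed $k$ of level $j$, the event \eqref{both} has probability at most
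$\min\{p,h(u_j)\}\le p^\theta h(u_j)^{1-\theta}$, by \eqref{p} and \eqref{h}.
Summing over $k$ yields
\begin{equation}\label{union}
\PP\{M(m+1,m+n)>t\}\le p^\theta\sum_{j=1}^\infty2^jh(u_j)^{1-\theta}.
\end{equation}
The series does not involve $m$, $n$ or $t$. It converges because $u_j$ grows
exponentially in $j$, while $h(u)\le A\exp\{-au^{2-\gamma}/(1+b)\}$ for $u\ge1$.
Since $p^\theta=A^\theta e^{-cx}$, this proves \eqref{concl} with
\[
C=\max\Biggl\{e^c,\ A\sum_{j=1}^\infty2^j
\exp\biggl(-\frac{(1-\theta)au_j^2}{1+bu_j^\gamma}\biggr)\Biggr\}.
\tag*{$\square$}
\]

\section{Proof of corollary}\label{s3}

Keep the notation of Section~\ref{s2}, except that now $x=t^2/(n+g_n(t))$. The
range $t<\sqrt n$ is trivial as before, and \eqref{p} holds because
$k+g_k(\theta t)\le n+g_n(t)$. The derivation of \eqref{union} did not use the
form of $h$. It is therefore enough to establish \eqref{h} with some function
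$h$, depending only on $A$, $a$, $c$ and $(g_n)$, for which the series in
\eqref{union} converges.

Set $r=4/(1-\theta)$. By \eqref{g} there is an integer $N\ge1$ such that
$as^2/(2g_l(s))\ge r\log s$ whenever $l\ge N$, $s>1$ and $g_l(s)>l$. Hence
\begin{equation}\label{two}
\exp\left\{-\frac{as^2}{l+g_l(s)}\right\}\le e^{-as^2/(2l)}+s^{-r},
\qquad l\ge N,\ s>0.
\end{equation}
Indeed, the first term on the right is an upper bound if $g_l(s)\le l$, and the
second is one if $g_l(s)>l$ or $s\le1$.

Given $1\le d\le k\le n$ and $u>0$, take $s=u\sqrt d$ and $l=Nd$. Then $s\ge u$
and $d+g_d(s)\le l+g_l(s)$, so the assumed tail bound and \eqref{two} give
\[
\PP\{|S_k-S_{k-d}|>u\sqrt d\,\}\le h(u):=A\bigl(e^{-au^2/(2N)}+u^{-r}\bigr).
\]
For this function, $h(u)^{1-\theta}=O(u^{-4})$ as $u\to\infty$. The $j$th term
of the series in \eqref{union} is thus $O(j^82^{-j})$, and the series converges.
\hfill$\square$

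\end{document}
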